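\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\n}{\nabla}
\newcommand{\ld}{\Lambda}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\ho}{\mathring{\mathbf h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Eigenvalues of Paneitz operators]{Eigenvalues of Paneitz Operators and Total $Q$-Curvature: a Yang--Yau--Korevaar Inequality in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed four-manifold, the $k$-th eigenvalue of the Paneitz operator times the volume is at most $C(k+\G)$. Here $C$ is universal, and $\G$ is an explicit expression in the total $Q$-curvature and the Yamabe constant. The order is optimal in $k$ and $\G$, and no purely topological bound exists. We also prove that every closed four-manifold is conformal to one with $Ric>-1$ and volume at most $\int|Ric|^2+\varepsilon$.
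\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed orientable surface of genus $\gamma$. Yang and Yau \cite{YY} proved that the first positive eigenvalue of the Laplacian of any metric satisfies $\lambda_1V(\Sigma)\le8\pi(\gamma+1)$, where $V$ denotes volume. Korevaar \cite{Kor} obtained topological bounds for all eigenvalues, and Hassannezhad \cite{Has} brought them to the form
\begin{equation}\label{surface}
\lambda_kV(\Sigma)\le C(k+\gamma)
\end{equation}
with a universal constant $C$. For submanifolds, there are upper bounds by mean curvature and conformal volume due to Reilly \cite{Rei}, Li and Yau \cite{LY}, and El Soufi and Ilias \cite{EI}.

On a closed four-manifold $(M,g)$, always assumed connected, the conformal counterpart of the surface Laplacian is the Paneitz operator
\[
Pf=\Delta^2f-\dv\Big(\frac23Rg-2Ric\Big)df,\qquad \Delta=\dv d.
\]
The counterpart of the Gauss curvature is $Q=\frac16(-\Delta R+R^2-3|Ric|^2)$. The energy $\E(f)=\int_MfPf$, the total $Q$-curvature and the Yamabe constant,
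\[
\kappa=\int_MQ\,dv_g,\qquad
Y=\inf_{\hat g\in[g]}V(M,\hat g)^{-1/2}\int_M\hat R\,dv_{\hat g},
\]
are conformally invariant. We list all eigenvalues of $P$, with multiplicity, as $\ld_0\le\ld_1\le\cdots$. If $P\ge0$, then $\ld_0=0$.

Xu and Yang \cite{XY} estimated the first nontrivial eigenvalue of $P$ by a conformal energy. Chen and Li found sharp bounds for it in terms of mean curvature \cite{CL4}, and treated the second eigenvalue in dimensions $n\ge7$ \cite{CL}; see also \cite{QMC}. Gonz\'alez and S\'aez \cite{GS} studied the first eigenvalue on certain locally conformally flat manifolds, and Kim \cite{Kim} studied low eigenvalues in the round conformal class. P\'erez-Ayala \cite{PA} pointed out that an analogue of the topological bounds on surfaces is missing for $P$, and asked whether one exists.

In this paper we find the four-dimensional form of \eqref{surface} and answer this question. Write $x_\pm=\max(\pm x,0)$. The genus is replaced by the conformal invariant
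\begin{equation}\label{defG}
\G=\Big(\frac13Y_-^2-2\kappa\Big)_+ .
\end{equation}
H\"older's inequality gives $Y_-^2\le\int_MR_-^2$, and $-2\kappa=\int_M(|Ric|^2-\frac13R^2)$. Hence $\G\le\int_M|Ric|^2$ for every metric in the conformal class.

\begin{thm}\label{main}
There is a universal constant $C$ such that every closed four-dimensional Riemannian manifold satisfies
\begin{equation}\label{mainineq}
\ld_kV(M)\le C(k+\G)\qquad\text{for all }k\ge1.
\end{equation}
\end{thm}

\begin{rem}
If $Y\ge0$, then \eqref{mainineq} reads $\ld_kV(M)\le C(k+2\kappa_-)$. By the Gauss--Bonnet formula this is the exact analogue of \eqref{surface}. If in addition $M$ is oriented and half conformally flat, then $\kappa=8\pi^2\chi(M)-12\pi^2|\operatorname{sign}(M)|$, so the bound is topological.
\end{rem}

For submanifolds of the space form $R^{4+p}(c)$, $c\in\{0,\pm1\}$, we obtain an estimate of Reilly type for the whole spectrum.

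\begin{cor}\label{sub}
Let $M^4\to R^{4+p}(c)$, $p\geq1$, be a closed submanifold with trace-free second fundamental form $\ho$ and mean curvature vector $H$. Then, with a universal constant $C$,
\[
\ld_kV(M)\le C\Big(k+\int_M|\ho|^4\Big).
\]
If $R\ge0$, the integral can be replaced by $\int_M(|H|^2+c)^2$.
\end{cor}

The proof of Theorem \ref{main} needs a substitute for uniformization. When $Y>0$ and $\kappa>0$, Chang, Gursky and Yang \cite{CGY} found a conformal metric of positive Ricci curvature. The next theorem is a counterpart for arbitrary conformal classes.

\begin{thm}\label{unif}
For every closed four-manifold $(M,g)$ and every $\varepsilon>0$ there is a metric $\tilde g$ conformal to $g$ with
\[
Ric_{\tilde g}>-\tilde g,\qquad
V(M,\tilde g)\le\G+\varepsilon\le\int_M|Ric_g|^2dv_g+\varepsilon .
\]
\end{thm}

\begin{rem}
Together with \cite[Theorem 1.1]{GL}, this shows that every closed four-manifold contains a closed embedded minimal hypersurface of volume at most $C(1+\G)^{1/4}V(M)^{3/4}$.
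\end{rem}

Finally, the order of \eqref{mainineq} is optimal, and $\G$ cannot be replaced by a topological invariant.

\begin{thm}\label{sharp}
{\rm(1)} There are $c_0>0$ and closed four-manifolds $M_j$ with $Y>0$ and $\G\to\infty$ such that $\ld_kV(M_j)\ge c_0(k+\G)$ for all $j$ and all $k\ge1$.

{\rm(2)} For every closed four-manifold $M$ there is $k\geq1$ with $\sup_g\ld_kV(M,g)=\infty$. For $M=\mathbb S^4$ this holds with $k=1$, even among metrics with $R>0$, $P\ge0$ and $\ker P=\mathbb R$.
\end{thm}

\begin{rem}
Our method is specific to dimension four, and it does not determine the best constant in \eqref{mainineq}.
\end{rem}

\section{Some lemmas}

Unless otherwise stated, $C$ denotes a universal constant that may change from line to line. Put $J=R/6$ and let $A=\frac12(Ric-Jg)$ be the Schouten tensor. For a symmetric tensor $U$ write $\sigma_2(U)=\frac12((\tr U)^2-|U|^2)$, and let $\Gamma_2$ be the convex cone $\{\tr U>0,\ \sigma_2(U)>0\}$. We have
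\begin{equation}\label{total}
\tr A=J,\qquad\dv A=dJ,\qquad\kappa=4\int_M\sigma_2(A).
\end{equation}

For $0<\tau\le1$, call $g$ \emph{$\tau$-admissible} if $U=A+\tau g\in\Gamma_2$ everywhere, and \emph{admissible} if this holds with $\tau=1$. Set $S=\tr U$ and $T=Sg-U$. An eigenvalue $b$ of $U$ satisfies $b^2+\frac13(S-b)^2<S^2$, that is, $-S/2<b<S$. Thus
\begin{equation}\label{cone}
0<T<\tfrac32Sg,\qquad\dv T=0,\qquad Ric=2U+Sg-6\tau g>-6g .
\end{equation}

We first collect known facts: Bishop--Gromov comparison, the Poincar\'e inequality of Buser (see \cite[\S5.6]{SC2}), the Sobolev inequality \cite[Theorem 3.1]{SC1}, and the cutoff functions of \cite[Theorem 6.33]{CC}.

\begin{lem}\label{tools}
Let $M^4$ be closed with $Ric\ge-6g$. Let $B=B_r(x)$, $r\le20$, and let $f_B$ denote the mean of $f$ on $B$.
\begin{enumerate}
\item $V(B)\le Cr^4$, and $V(B_s(x))\ge C^{-1}(s/r)^4V(B)$ for $s\le r$.
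\item $\int_B|f-f_B|^4\le Cr^4\int_B|\n f|^4$.
\item If $f$ has compact support in $B$, then
\[
\Big(\frac1{V(B)}\int_Bf^4\Big)^{1/2}\le\frac C{V(B)}\int_B(r^2|\n f|^2+f^2).
\]
\item If $r\le1$, there is a smooth $\varphi_{x,r}:M\to[0,1]$, equal to $1$ on $B$ and supported in $B_{2r}(x)$, with $r|\n\varphi_{x,r}|+r^2|\Delta\varphi_{x,r}|\le C$.
\end{enumerate}
\end{lem}

By (1), a ball of radius $r\le1$ is covered by $C$ balls of radius $r/2$. So the decomposition theorem of Hassannezhad \cite[Theorem 2.1]{Has}, which builds on \cite{GNY}, takes the following form.

\begin{lem}\label{decomp}
Let $M^4$ be closed with $Ric\ge-6g$, and let $\mu$ be a finite non-atomic measure. For each $m\ge1$ there are sets $F_i\subset F_i'$, $1\le i\le m$, such that the $F_i'$ are disjoint, $\mu(F_i)\ge\mu(M)/(Cm)$, and one of the following holds.
\begin{enumerate}
\item[(a)] Each $F_i$ is an annulus $\{r_i\le d(x_i,\cdot)<R_i\}$ with $0\le r_i<R_i\le1$, and $F_i'=\{r_i/2\le d(x_i,\cdot)<2R_i\}$.
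\item[(b)] Each $F_i'$ is the $r_0$-neighbourhood of $F_i$, where $r_0\in(0,1)$ is universal.
\end{enumerate}
\end{lem}

Next we construct admissible metrics of controlled volume. Combining a continuity method with \eqref{total} is an idea of Gursky and Viaclovsky \cite{GV}, and the $C^2$ estimate follows S.~Chen \cite{SChen}.

\begin{lem}\label{exist}
For every closed $(M^4,g)$ and $\varepsilon>0$ there is an admissible $\hat g\in[g]$ with
\[
36V(M,\hat g)\le\G+\varepsilon,\qquad\int_M\hat S\,dv_{\hat g}\le\G+\varepsilon .
\]
\end{lem}

\begin{proof}
For $\hat g=e^{-2u}g$ the tensor $\hat A+\hat g$ equals
\[
U[u]=A+\n^2u+du\otimes du-\tfrac12|\n u|^2g+e^{-2u}g .
\]
Let $F=\sigma_2^{1/2}$, computed with respect to $g$. On $\Gamma_2$ this function is concave, its derivative $(F^{ij})$ is positive definite, and $\mathcal F=\sum F^{ii}\ge\sqrt6$. Choose a constant $u_0$ so negative that $U[u_0]>0$. Put $f_0=F(U[u_0])$, fix $0<\delta<\min f_0$, and consider
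\begin{equation}\label{path}
F(U[u])=f_t:=(1-t)f_0+t\delta,\qquad U[u]\in\Gamma_2,\qquad0\le t\le1 .
\end{equation}
In this proof, constants may depend on $g,u_0,\delta$, but not on $t$ or $u$.

The constant $u_0$ is a solution for $t=0$. The linearized operator is elliptic with zeroth order coefficient $-2e^{-2u}\mathcal F<0$. Hence the set of $t$ for which \eqref{path} is solvable is open. Every solution satisfies $u\ge u_0$, since otherwise $U[u]>U[u_0]$ at a minimum point of $u$, contradicting $f_t\le f_0$.

We claim that
\begin{equation}\label{C2}
|\n u|+|\n^2u|\le C .
\end{equation}
From $\tr U>0$ and $u\geq u_0$ we get $|\n u|^2\le\Delta u+C$. Let $O$ denote terms bounded by $C(1+|\n^2u|)$. Differentiating $U$ and commuting derivatives gives
\begin{align*}
\Delta U_{ij}&=(\Delta u)_{ij}+2u_{ik}u_{jk}+(\Delta u)_iu_j+u_i(\Delta u)_j
-\big(|\n^2u|^2+u_k(\Delta u)_k\big)g_{ij}+O,\\
u_k\n_kU_{ij}&=\tfrac12(|\n u|^2)_{ij}-u_{ik}u_{jk}+u_ku_{ki}u_j+u_iu_ku_{kj}-u_ku_lu_{kl}g_{ij}+O .
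\end{align*}
For $\Phi=\Delta u+|\n u|^2$ it follows that
\[
\Delta U_{ij}+2u_k\n_kU_{ij}
=\Phi_{ij}+\Phi_iu_j+u_i\Phi_j-\big(u_k\Phi_k+|\n^2u|^2\big)g_{ij}+O .
\]
Contract with $F^{ij}$ at a maximum point of $\Phi$. By concavity, the left side becomes at least $\Delta f_t+2\langle\n u,\n f_t\rangle$. Therefore $\mathcal F|\n^2u|^2\le C\mathcal F(1+|\n^2u|)$ at this point, and so $\Phi\le C$ on $M$. This bounds $|\n u|$ and $\tr U$. Since $|U|<\tr U$, \eqref{C2} follows.

Suppose the solutions of \eqref{path} are not uniformly bounded above. By \eqref{C2}, a sequence of them tends uniformly to $+\infty$. Then $V(M,\hat g)=\int e^{-4u}dv_g$ and $\int\hat S\,dv_{\hat g}=\int e^{-2u}\tr_gU\,dv_g$ tend to zero, and we are done.

Otherwise $U[u]$ stays in a compact subset of $\Gamma_2$. The Evans--Krylov and Schauder estimates then give a smooth solution at $t=1$. Write $\hat V=V(M,\hat g)$. With respect to $\hat g$ we have $\sigma_2(\hat A+\hat g)=\sigma_2(\hat A)+3\hat J+6$. Integration yields
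\begin{equation}\label{integrated}
\delta^2V(M,g)=\frac\kappa4+3\int_M\hat J\,dv_{\hat g}+6\hat V .
\end{equation}
By the definition of $Y$,
\[
3\int_M\hat J\,dv_{\hat g}\ge-\frac12Y_-\hat V^{1/2}\ge-\frac32\hat V-\frac1{24}Y_-^2 .
\]
Hence $36\hat V\le\G+8\delta^2V(M,g)$. Since $\hat S=\hat J+4$ and $-\kappa\le\G/2$, \eqref{integrated} also gives
\[
3\int_M\hat S\,dv_{\hat g}=\delta^2V(M,g)-\frac\kappa4+6\hat V\le\G+3\delta^2V(M,g).
\]
It remains to take $\delta$ small.
\end{proof}

The following identity is a shifted version of the Green's function identity of Hang and Yang \cite{HY}, which underlies Gursky's inequality $\kappa\le16\pi^2$ for $Y>0$ \cite{Gur}.

\begin{lem}\label{identity}
Let $g$ be $\tau$-admissible and suppose that $\Delta\psi+a=S$ on an open set, where $a=|\n\psi|^2$. Put
\[
D=U-\n^2\psi+d\psi\otimes d\psi-\frac a2g,\qquad Z=(T-D)\n\psi+\frac a2\n\psi .
\]
Then $\tr D=0$ and
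\begin{equation}\label{div}
\dv Z=2\sigma_2(U)+|D|^2-6\tau a .
\end{equation}
\end{lem}

\begin{proof}
Write $N=d\psi\otimes d\psi-\frac a2g$ and $W=\n^2\psi-N=U-D$. Then $\tr W=S$, so $\tr D=0$. Since $\frac12\n a=W\n\psi+\frac a2\n\psi$, we have $Z=2T\n\psi-S\n\psi+\frac12\n a$. Bochner's formula and $\dv T=0$ give
\[
\dv Z=2\langle T,\n^2\psi\rangle-S(S-a)+|\n^2\psi|^2-2\n^2\psi(\n\psi,\n\psi)+Ric(\n\psi,\n\psi).
\]
Direct computation, using \eqref{cone} in the second line, shows that
\begin{align*}
|\n^2\psi|^2-2\n^2\psi(\n\psi,\n\psi)&=|W|^2-aS,\\
2\langle T,N\rangle+Ric(\n\psi,\n\psi)&=-6\tau a,\\
2\langle T,W\rangle&=2S^2-2\langle U,W\rangle .
\end{align*}
Thus $\dv Z=S^2-|U|^2+|U-W|^2-6\tau a$.
\end{proof}

The Paneitz energy contains the scalar curvature, so we need a local upper bound for its integral. A lower Ricci bound alone does not provide one: the corresponding question of Yau has a negative answer for collapsed manifolds \cite{HCheng,Xu}. The key to Theorem \ref{main} is that admissible metrics satisfy such a bound, however collapsed they are.

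\begin{lem}\label{key}
If $(M^4,g)$ is closed and admissible, then
\[
\int_{B_r(x)}S\le Cr^2\qquad\text{for all }x\in M,\ 0<r\le1 .
\]
\end{lem}

\begin{proof}
Let $d_M$ be the diameter. If $r>d_M/7$, then $M$ is covered by $C$ balls of radius $d_M/7$. So we may assume $r\le d_M/7$. Replace $g$ by $r^{-2}g$, which is $r^2$-admissible and has diameter at least $7$. We must bound
\[
\Theta=\max_{y\in M}\int_{B_1(y)}S .
\]
Let the maximum be attained at $x$, and choose $z$ with $d(x,z)=3$. Write $d=d(z,\cdot)$, $B_t=B_t(z)$ and $V_1=V(B_1)$. By Lemma \ref{tools}(1),
\[
V(B_{12})\le CV_1\le C,\qquad\int_{B_{12}}S\le C\Theta .
\]

\emph{Step 1. The Green's function.}
Let $G>0$ be the Green's function of $-\Delta+S$ with pole $z$. Lemma \ref{identity} applies to $\psi=\log G$ on $M\setminus\{z\}$. In normal coordinates at $z$, the functions $\epsilon^2G(\epsilon y)$ converge in $C^2_{\rm loc}(\mathbb R^4\setminus\{0\})$ to a positive multiple of $|y|^{-2}$. On $\partial B_\epsilon$ we therefore have $\n\psi=-2\epsilon^{-1}\n d+o(\epsilon^{-1})$ and $D=o(\epsilon^{-2})$. Consequently
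\begin{equation}\label{flux}
\lim_{\epsilon\to0}\int_{\partial B_\epsilon}\langle Z,\n d\rangle=-8\pi^2 .
\end{equation}
For every Lipschitz function $h$, integration by parts gives
\begin{equation}\label{weak}
\int_MhS=\int_M\big(ha-\langle\n h,\n\psi\rangle\big),
\end{equation}
with no contribution from the pole. Taking $h=\xi^2$, we get
\begin{equation}\label{Sa}
\int\xi^2a\le2\int\xi^2S+4\int|\n\xi|^2,\qquad
\int\xi^2S\le2\int\xi^2a+\int|\n\xi|^2 .
\end{equation}
In particular $\int_{B_{11}}a\le C(1+\Theta)$.

Define
\[
s_0=\max_{M\setminus B_1}\psi,\quad
L=3+\Big(\frac{1+\Theta}{V_1}\Big)^{1/3},\quad
v=L+(s_0-\psi)_+,\quad f=\log\frac vL .
\]
The function $f$ is Lipschitz and nonnegative, and it vanishes near $z$. The set $\Omega=\{\psi\le s_0\}$ contains $M\setminus B_1$. Since $G$ is subharmonic away from $z$, its maximum over $M\setminus B_t$ is attained on $\{d=t\}$. Hence
\begin{equation}\label{zeros}
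f\text{ has a zero on }\{d=t\}\text{ for every }0<t\le1 .
\end{equation}

\emph{Step 2. A Caccioppoli inequality.}
We claim that, for $0\le\alpha\le2$ and $1\le t\le10$,
\begin{equation}\label{cacc}
\int_{B_t}e^{\alpha f}|\n f|^4\le C\int_{B_{t+1}}e^{\alpha f}.
\end{equation}
Put $\beta=3-\alpha\in[1,3]$ and $\chi=(L/v)^\beta$. Almost everywhere, $\n\chi=\beta v^{-1}\chi\n\psi$ on $\Omega$ and $\n\chi=0$ elsewhere. Let $\eta=\eta(d)$ be a standard cutoff, equal to $1$ on $B_t$ and to $0$ outside $B_{t+1}$. Put $\zeta=|\eta'(d)|$. Then $\zeta$ is supported in $\Omega$, and $\zeta+|\n\zeta|\le C$.

Multiply \eqref{div} by $\eta^4\chi$, integrate over $M\setminus B_\epsilon$, and use \eqref{flux}. Since $\sigma_2(U)>0$ and $\chi\leq1$, we obtain
\begin{multline*}
\int_\Omega\eta^4\chi\Big[|D|^2+\frac\beta v\Big((T-D)(\n\psi,\n\psi)+\frac{a^2}2\Big)\Big]\\
\le8\pi^2+6\int_{B_{11}}a+4\int_\Omega\eta^3\chi|\langle Z,\n\eta\rangle| .
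\end{multline*}
As $D$ is trace-free,
\[
|D(\n\psi,\n\psi)|\le\tfrac{\sqrt3}2|D|a\le\tfrac34|D|^2+\tfrac14a^2 .
\]
Since $1\le\beta\le v$, the square bracket is at least
\[
\frac14|D|^2+\frac1vT(\n\psi,\n\psi)+\frac{a^2}{4v}.
\]
On the other hand, $0<T<\frac32Sg$ gives
\begin{align*}
4\eta^3|\langle Z,\n\eta\rangle|
\le{}&\eta^4\Big(\frac14|D|^2+\frac1vT(\n\psi,\n\psi)\Big)\\
&+6v\eta^2\zeta^2S+16\eta^2\zeta^2a+2\eta^3\zeta a^{3/2}.
\end{align*}
Set $X=\eta|\n f|$, which equals $\eta\sqrt a/v$ a.e.\ on $\Omega$ and vanishes elsewhere. With $h=\chi v\eta^2\zeta^2$, these inequalities imply
\[
\frac14\int\chi v^3X^4\le C(1+\Theta)+6\int hS+C\int\chi v^3(X^2+X^3).
\]
We have $|\n h|\le C\chi(\eta^2\sqrt a+v\eta)$, and $h$ is supported in $\Omega$. So \eqref{weak} gives $\int hS\le C\int\chi v^3(X+X^2)$. By Young's inequality,
\[
\int\chi v^3X^4\le C(1+\Theta)+C\int_{B_{t+1}}\chi v^3 .
\]
Now $\chi v^3=L^3e^{\alpha f}$, $f\ge0$ and $1+\Theta\le L^3V_1$. This proves \eqref{cacc}.

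\emph{Step 3. An $L^4$ bound for $f$.}
We use a standard chaining argument, as in \cite{HK}. By \eqref{cacc} with $\alpha=0$, the measure $\nu=V_1^{-1}|\n f|^4dv_g$ on $B_{10}$ has mass at most $C$. Apply the weak maximal inequality on $\mathbb R$ to the image of $\nu$ under $d$. It gives $t\in(0,1)$ such that $\nu(\{|d-t|<s\})\le Cs$ for all $s>0$.

By \eqref{zeros} there is $y$ with $d(y)=t$ and $f(y)=0$. For $s\le1$ we have $\nu(B_s(y))\le Cs$ and $V(B_s(y))\ge C^{-1}V_1s^4$. The Poincar\'e inequality gives
\[
\frac1{V(B_s(y))}\int_{B_s(y)}|f-f_{B_s(y)}|^4\le Cs .
\]
Hence $|f_{B_s(y)}-f_{B_{s/2}(y)}|\le Cs^{1/4}$. Summing over $s=2^{-j}$ yields $f_{B_1(y)}\le C$. The Poincar\'e inequality on $B_{10}$ now shows that
\begin{equation}\label{W14}
\int_{B_{10}}(f^4+|\n f|^4)\le CV_1 .
\end{equation}

\emph{Step 4. Conclusion.}
We argue as in Moser's proof of the weak Harnack inequality. Norms are taken with respect to $V_1^{-1}dv_g$. Let $\phi\ge0$ be Lipschitz with compact support in $B_{12}$, and let $q\ge4$. Lemma \ref{tools}(3) for $\phi^{q/4}$ and H\"older's inequality give
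\[
\|\phi\|_q^{q/2}\le Cq^2\|\phi\|_q^{q/2-2}\big(\|\n\phi\|_4^2+\|\phi\|_4^2\big),
\]
and so
\begin{equation}\label{sob}
\|\phi\|_q\le Cq\big(\|\n\phi\|_4+\|\phi\|_4\big).
\end{equation}
By \eqref{W14}, \eqref{sob} and a cutoff, $\|f\|_{L^q(B_9)}\le Cq$. Summing the exponential series, we find a universal $\alpha\in(0,1)$ with $\int_{B_9}e^{\alpha f}\le CV_1$. Then \eqref{cacc} bounds $e^{\alpha f/4}$ in $W^{1,4}(B_8)$. Applying \eqref{sob} with $q=8/\alpha$, we get $\int_{B_7}e^{2f}\le CV_1$. Finally, \eqref{cacc} with exponent $2$ gives $\int_{B_6}e^{2f}|\n f|^4\le CV_1$.

Since $B_2(x)\subset B_6\cap\Omega$, the Cauchy--Schwarz inequality yields
\[
\int_{B_2(x)}a=L^2\int_{B_2(x)}e^{2f}|\n f|^2\le CL^2V_1 .
\]
From the second inequality in \eqref{Sa} we conclude that
\[
\Theta\le CL^2V_1\le CV_1+C(1+\Theta)^{2/3}V_1^{1/3}\le C(1+\Theta)^{2/3}.
\]
Therefore $\Theta\le C$.
\end{proof}

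\section{Proof of Theorems \ref{main} and \ref{unif}}

Let $\hat g$ be given by Lemma \ref{exist}. By \eqref{cone}, the metric $\tilde g=6\hat g$ satisfies $Ric_{\tilde g}>-\tilde g$, and its volume is $36V(M,\hat g)\le\G+\varepsilon$. This proves Theorem \ref{unif}.

For Theorem \ref{main}, take $\varepsilon=1$ and let $\mu=dv_g$. Distances, derivatives and unmarked integrals now refer to $\hat g$. By the conformal invariance of $\E$ and the inequality $U>-\frac12S\hat g$,
\begin{equation}\label{energy}
\begin{aligned}
\E(f)&=\int_M\Big[(\Delta f)^2+(2S-4)|\n f|^2-4U(\n f,\n f)\Big]\\
&\le\int_M\Big[(\Delta f)^2+4S|\n f|^2\Big].
\end{aligned}
\end{equation}
Apply Lemma \ref{decomp} with $m=2(k+1)$. We shall construct smooth functions $f_i$, equal to $1$ on $F_i$ and to $0$ outside $F_i'$. (A similar use of such decompositions for the bilaplacian appears in \cite{CP}.) These functions are orthogonal in $L^2(\mu)$. Since $P$ is a differential operator, they are also orthogonal for $\E$. Moreover $\int f_i^2d\mu\ge V(M,g)/(Ck)$. By the min-max principle,
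\begin{equation}\label{minmax}
\ld_kV(M,g)\le Ck\max_{i\in I}\E(f_i)_+
\end{equation}
for any set $I$ of $k+1$ indices.

In case (a), put $f_i=\varphi_{x_i,R_i}-\varphi_{x_i,r_i/2}$, omitting the second term if $r_i=0$. For $r\le1$, the ball $B_{2r}(x)$ is covered by $C$ balls of radius $r$. Lemmas \ref{tools} and \ref{key} therefore give
\[
\int_M\Big[(\Delta\varphi_{x,r})^2+4S|\n\varphi_{x,r}|^2\Big]
\le\frac C{r^4}V(B_{2r}(x))+\frac C{r^2}\int_{B_{2r}(x)}S\le C .
\]
By \eqref{energy}, $\E(f_i)\le C$ for every $i$. Thus $\ld_kV(M,g)\le Ck$.

In case (b), choose a maximal $r_0/4$-separated subset $\{y_j\}$ of $F_i$, and put
\[
f_i=1-\prod_j\big(1-\varphi_{y_j,r_0/4}\big).
\]
The supports of the cutoffs overlap at most $C$ times, so $|\n f_i|+|\Delta f_i|\le C$. Since the $F_i'$ are disjoint, \eqref{energy} and Lemma \ref{exist} give
\[
\sum_{i=1}^{2(k+1)}\E(f_i)_+\le C\int_M(1+S)\le C(1+\G).
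\]
At least $k+1$ of the terms are at most $C(1+\G)/k$. By \eqref{minmax}, $\ld_kV(M,g)\le C(1+\G)$. In both cases \eqref{mainineq} holds. \qed

\begin{proof}[Proof of Corollary \ref{sub}]
It suffices to show $\G\le5\int_M|\ho|^4$. Both sides are invariant under conformal changes of the ambient metric, so we may assume $c=0$. Put $x=|H|^2$ and $y=|\ho|^2$. The Gauss equation gives
\[
R_{ij}=3xg_{ij}+2\langle H,\ho_{ij}\rangle-\sum_l\langle\ho_{il},\ho_{lj}\rangle,\qquad R=12x-y .
\]
Hence $Y_-^2\le\int y^2$, and $E=Ric-\frac R4g$ satisfies $|E|^2\le8xy+2y^2$. Thus
\[
-2\kappa=\int_M\Big(|E|^2-\frac{R^2}{12}\Big)\le\int_M(10xy-12x^2+2y^2)\le\frac{49}{12}\int_My^2 ,
\]
and $\G\le5\int y^2$ follows. In $R^{4+p}(c)$ we have $R=12(|H|^2+c)-|\ho|^2$, which gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

(1) Fix a closed surface of curvature $-\frac12$. It has finite covers $\Sigma_j$ whose degrees tend to infinity and whose first positive Laplace eigenvalues are bounded away from zero \cite{Bro}. On $M_j=\mathbb S^2(1)\times\Sigma_j$ we have $R=1$ and $Q=-\frac{13}{12}$. So $Y>0$ and $\G=\frac{13}6V(M_j)$.

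Let $a$ and $b$ run over the Laplace spectra of $\Sigma_j$ and $\mathbb S^2(1)$. Since $b=0$ or $b\ge2$, the eigenvalues of $P$ are
\[
(a+b)^2+\frac53a-\frac43b\ \ge\ \frac13(a+b)^2 .
\]
Hence $\ld_k\ge\frac13\lambda_k^2$, where $0=\lambda_0<\lambda_1\le\cdots$ is the Laplace spectrum of $M_j$. On the diagonal, the heat kernel of a cover is at most that of the base, and so at most $C(1+t^{-2})$. Taking $t=1/\lambda_k$ in the heat trace gives $k\le CV(M_j)(1+\lambda_k^2)$. As $\lambda_k\ge\lambda_1\ge C^{-1}$, we obtain $\lambda_k^2V(M_j)\ge C^{-1}(k+V(M_j))$. This proves (1).

(2) By Bochner's formula,
\begin{equation}\label{boch}
\E(f)=\int_M\Big[\frac43\Big|\n^2f-\frac{\Delta f}4g\Big|^2+\frac23(Rg-Ric)(\n f,\n f)\Big].
\end{equation}
Thus $Ric<Rg$ implies $R>0$, $P\ge0$ and $\ker P=\mathbb R$; compare \cite{GV}. Fix an integer $m\ge1$.

\emph{Step 1. A three-sphere with $m$ long cylinders.}
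We use a bending of Gromov--Lawson type \cite{GrL}. Consider $h=dr^2+\phi(r)^2g_{\mathbb S^2}$ with $\phi'=\cos\theta$ and $\sin\theta>0$. Its radial and tangential sectional curvatures are $K_1=\theta'\sin\theta/\phi$ and $K_2=\sin^2\theta/\phi^2$. The eigenvalues of $Rh-Ric$ are $2K_1+2K_2$ and $3K_1+K_2$. Both are positive if
\begin{equation}\label{bend}
3\phi\theta'+\sin\theta>0 .
\end{equation}
Start at the boundary of a small ball in $\mathbb S^3(1)$, and solve $\phi\theta'=-\frac14\sin\theta$ in the direction of decreasing $r$. Then $\phi\sin^4\theta$ is constant, so $\theta$ reaches $\pi/2$ after a finite distance, with $\phi>0$. From there on put $\theta=\pi/2$. Smooth the two corners of $\theta$, and recompute $\phi$ starting from the outer side. Condition \eqref{bend} is strict and linear in $\theta'$, so it persists.

Do this in $m$ disjoint congruent balls. We obtain a connected compact manifold $N_0$ with $m$ cylindrical ends of some radius $\rho$. For $L\geq\rho$, attach $\mathbb S^2(\rho)\times[0,L]$ and then a convex rotationally symmetric cap to each end. The result $(N,h)$ is a locally conformally flat three-sphere with $Ric<Rh$. Both $N_0$ and $\rho$ are independent of $L$.

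\emph{Step 2. The four-dimensional metric.}
By Kuiper's theorem, $h=w^{-2}h_0$ with $h_0$ a unit round metric. In dimension three, the condition $Ric<Rh$ says that the Schouten tensor $A=Ric-\frac R4h$ lies in the convex cone $\{A<3(\tr A)h\}$. This cone is preserved by adding nonnegative tensors. Moreover
\[
wA_h=wA_{h_0}+\n^2w-\frac{|\n w|^2}{2w}h_0
\]
is concave in $w$. Hence all the metrics $h_s=(sw+1-s)^{-2}h_0$, $0\le s\le1$, satisfy the condition. If $s(t)$ varies slowly enough, then $g=dt^2+h_{s(t)}$ satisfies $Ric<Rg$. In this way we extend $N\times[0,L]$ at both ends to unit round cylinders.

Close one end with a convex cap, on which $Ric<Rg$ also holds. Close the other with $M_0$, the complement of a ball in $M$, equipped with a fixed metric that is a unit round cylinder near its boundary. This defines a metric $g$ on $M$. For $M=\mathbb S^4$ we take $M_0$ to be a convex cap, so that $Ric<Rg$ everywhere.

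In general, $Ric<Rg$ can fail only on a fixed compact subset $K_0$ of the interior of $M_0$. Enlarge $K_0$ so that $Rg-Ric$ is uniformly positive on $M_0\setminus K_0$. By Bochner's formula with a cutoff, the form
\[
q(f)=\int_{M_0}\Big(\Big|\n^2f-\frac{\Delta f}4g\Big|^2+|\n f|^2\Big)
\]
controls the $W^{1,2}$ norm of $\n f$ near $K_0$. By Rellich's theorem, for each $\epsilon>0$ we have $\int_{K_0}|\n f|^2\le\epsilon q(f)$ on a subspace of finite codimension. For small $\epsilon$, the integral over $M_0$ in \eqref{boch} is then at least a positive multiple of $q(f)$. Denote this subspace by $\mathcal W$ and its codimension by $\ell$. The number $\ell$ depends only on $M_0$, and for $\mathbb S^4$ we can take $\ell=0$.

\emph{Step 3. A Poincar\'e inequality.}
The product $N\times[0,L]$ contains $K=N_0\times[0,L]$ and $m$ pieces $\Pi_i=\mathbb S^2(\rho)\times[0,L]^2$. Let $\Pi=\bigcup\Pi_i$, and let $C_m$ denote constants independent of $L$. By \eqref{boch}, every $f\in\mathcal W$ satisfies
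\[
\E(f)\ge\frac2{3\rho^2}\int_\Pi|\n f|^2+C_m^{-1}\int_K|\n f|^2 .
\]
Assume also that $\int_Kf=0$. Let $a_i$ and $b_i$ be the means of $f$ over $\Pi_i$ and over its face $\Pi_i\cap K$. Then
\begin{gather*}
\int_{\Pi_i}(f-a_i)^2\le L^2\int_{\Pi_i}|\n f|^2,\qquad
V(\Pi_i)(a_i-b_i)^2\le L^2\int_{\Pi_i}|\n f|^2,\\
b_i^2\le\frac{C_m}L\int_K|\n f|^2 .
\end{gather*}
The first is the Neumann Poincar\'e inequality, and the second follows by integrating along the cylinder. For the third, apply the trace and Poincar\'e inequalities on each slice $N_0\times\{t\}$ and average in $t$. Since $V(\Pi_i)=4\pi\rho^2L^2$, for large $L$ we get
\[
\int_\Pi f^2\le(9\rho^2L^2+C_mL)\E(f)\le10\rho^2L^2\E(f).
\]

Fix such an $L$. On $\mathcal W$ the energy $\E$ controls $\int_M|\n f|^2$. So there is $\delta>0$ with $\delta\int_Mf^2\le\rho^2L^2\E(f)$ for all $f$ as above. Since $4\pi>11$, we can choose a smooth function $\omega$ with
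\[
0<\omega\le\mathbf 1_\Pi+\delta,\qquad\int_M\omega\ge11\rho^2L^2m .
\]
Then $\int f^2\omega\le11\rho^2L^2\E(f)$ on a subspace of codimension at most $\ell+1$. The conformal metric $\omega^{1/2}g$ has volume element $\omega\,dv_g$ and the same energy $\E$. It therefore satisfies
\[
\ld_{\ell+1}V(M)\ge m .
\]
Since $m$ is arbitrary, $\sup_g\ld_{\ell+1}V(M,g)=\infty$. On $\mathbb S^4$ we have $\ell=0$, and the conformal class has $Y>0$, $P\ge0$ and $\ker P=\mathbb R$.

\emph{Step 4. Positive scalar curvature on $\mathbb S^4$.}
Here $R_g>0$, and we choose the conformal factor differently. On each $\Pi_i$ take the same smooth function $\xi\colon[0,L]^2\to[0,1]$ with compact support in the interior, equal to $1$ on $[L/4,3L/4]^2$, and with $L|\n\xi|+L^2|\Delta\xi|\le C$. Extend it by zero to $M$. Let $u>0$ solve
\[
-6\Delta u+Ru=R\xi+\delta'R,\qquad\delta'>0.
\]
Then $u^2g$ has positive scalar curvature, and $u\le1+\delta'$ by the maximum principle. To estimate $u$, scale the extension in Step 2 by a slowly varying constant factor on each slice, and scale the caps accordingly, so that $Rg-Ric\ge C_m^{-1}g$ on all of $M$. This is possible because the bound holds on $N\times[0,L]$ independently of $L$, and shrinking a slice increases its curvature.

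The function $e=u-\xi-\delta'$ satisfies $-6\Delta e+Re=6\Delta\xi$. The maximum principle and the energy estimate give
\[
|e|\le C_mL^{-2},\qquad\int_M\big(e^2+|\n e|^2\big)\le C_mL^{-2}.
\]
Testing the same equation with $ef^2$ gives
\[
\int_MRe^2f^2\le6\int_Me^2|\n f|^2+6\int_\Pi|e\Delta\xi|f^2\le C_mL^{-2}\E(f)
\]
whenever $\int_Kf=0$, by Step 3. Since $u^4\le27(\xi^4+e^4+\delta'^4)$, taking $L$ large and then $\delta'$ small yields
\[
\int_Mf^2u^4\le300\rho^2L^2\E(f),\qquad\int_Mu^4\ge\rho^2L^2m .
\]
Thus $u^2g$ has $R>0$ and $\ld_1V(M)\ge m/300$. This completes the proof. \qed

\begin{rem}
The term $Y_-^2$ cannot be dropped from \eqref{defG}. A closed hyperbolic four-manifold has $\kappa>0$, and the eigenvalues of $P$ are $\lambda(\lambda-2)$, where $\lambda$ runs over the Laplace spectrum. In a tower of normal covers with injectivity radius tending to infinity, only $o(V)$ Laplace eigenvalues lie below $\frac{11}5<\frac94$, by limit multiplicity \cite{DW}. Hence $\ld_kV\ge\frac{11}{25}V$ for some $k=o(V)$.
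\end{rem}

\end{document}
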